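# Lifshitz Scaling and Spacetime Supersymmetry in Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetry survives the loss of Lorentz boosts, but it has appeared to be incompatible with the combination of gauge invariance and anisotropic (Lifshitz) scaling. I construct four-dimensional gauge theories that have both Lifshitz scaling and the unmodified N=1 algebra, for any compact group and any real matter representation. They are local and have positive energy. For dynamical exponent $z\ge4$, every supergraph is absolutely convergent in the ultraviolet. The models contain extra massless adjoint fields, and some such fields are shown to be unavoidable.

## 1. Introduction

The symmetries of spacetime need not stand or fall together. Translations and supersymmetry form a closed algebra,

$$
\{Q_\alpha,\bar Q_{\dot\alpha}\}=2\sigma^m_{\alpha\dot\alpha}P_m,\qquad \{Q_\alpha,Q_\beta\}=[Q_\alpha,P_m]=[P_m,P_n]=0, \tag{1}
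$$

to which rotations can be added without boosts. Berger and Kostelecký used this freedom to obtain Lorentz-violating Wess-Zumino models with exact supersymmetry [1,2], and Ref. [2] proposed extending them to gauge theories. In these first models, taken in isolation, the violation can be removed by a linear change of coordinates or a field redefinition [3].

A strong reason to give up boosts is that one may then have dispersion relations

$$
E\propto|\mathbf p|^{z}\qquad(|\mathbf p|\to\infty),\qquad z>1, \tag{2}
$$

with only two time derivatives in the action. This Lifshitz scaling improves ultraviolet behavior without ghosts [4-7]. Supersymmetry has been suggested as a way to control the resulting Lorentz violation at low energies [3,8], so it matters whether Eqs. (1) and (2) can hold together in a gauge theory.

Previous work points to a negative answer. For neutral fields, Eq. (2) is obtained by placing derivatives in the superpotential. Groot Nibbelink and Pospelov showed that this fails for charged fields, since the gauge-covariant derivative of a chiral superfield is not chiral [3]. Redigolo concluded that Lifshitz superpotentials have no gauge-invariant extension, and that supersymmetric gauge theories must have $z=1$ [9]. Higher spatial derivatives in the superfield Maxwell action leave the poles on the light cone [10]. Supercharges that are nonlinear in the momenta have been tried [11,12], but they violate the Leibniz rule, which obstructs interactions [9]. Lifshitz models with time-domain supersymmetry are known, either without gauge fields [13] or, in five dimensions, with scalar supercharges [14].

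The negative results assume the usual superfields. Higher-dimensional gauge theories written in N=1 superspace contain another kind, a chiral superfield that transforms as a connection along an extra dimension [15-17]. I use such connections along the three ordinary directions of space.

In what follows, supersymmetric means invariant off shell under Eq. (1), with no deformation. Let $G$ be a compact group, let the matter be in any real representation, and let $z\ge2$ be an integer, even if matter is present. I show the following.

* There is a local, supersymmetric, rotationally invariant gauge theory in which every mode obeys Eq. (2).
* Its free spectrum has positive norm. Its kinetic terms and classical bosonic energy are non-negative for fields of any size.
* For $z\ge4$ it is ultraviolet finite at every loop order, including one loop.
* No theory with these dispersion relations can have chiral matter, or can do without extra massless adjoint fields.

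The assumptions of the last statement are given in Section 6.

## 2. Lorentz-violating Yang-Mills Model

The conventions are those of Ref. [18]. Indices $i,j,k$ are spatial, $p=|\mathbf p|$, and the scale of Lorentz violation is set to one. The generators are Hermitian, and tr is a positive invariant form.

The fields are a vector superfield $V$, chiral matter $\Phi$, and three adjoint chiral superfields $\mathcal A_i$ that form a spatial vector. The matter representation is real, so $\Phi^T\Phi$ is invariant. This includes the vector-like matter of supersymmetric QED and QCD. With $U$ a chiral superfield valued in $G^{\mathbb C}$, the gauge transformations are

$$
\Phi\to U\Phi,\qquad e^V\to U^{\dagger-1}e^VU^{-1},\qquad 
\mathcal D_i\equiv\partial_i+\mathcal A_i\to U\mathcal D_iU^{-1}. \tag{3}
$$

The derivative $\mathcal D_i$ is covariant and also preserves chirality.

Define Hermitian superfields $a_i$ and $X_i$ by

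$$
e^{V/2}\mathcal D_ie^{-V/2}=\nabla_i+X_i,\qquad \nabla_i=\partial_i+ia_i. \tag{4}
$$

Under Eq. (3) this operator is conjugated by $e^{V'/2}Ue^{-V/2}$, where $V'$ is the transformed $V$. That matrix is unitary, so $\nabla_i$ and $X_i$ are separately covariant. To first order, $X_i=\frac12(\mathcal A_i+\bar{\mathcal A}_i-\partial_iV)$.

Let $Y_n=\nabla^nX$ be the tensor with components $\nabla_{i_1}\cdots\nabla_{i_n}X_i$, not symmetrized. For any tensor, $|Y|^2$ denotes the sum of $\operatorname{tr}Y^\dagger Y$ over its components.

The action is

$$
g^2S=\int d^4x\,d^4\theta\,\big(K+\Phi^\dagger e^V\Phi\big)
+\Big[\int d^4x\,d^2\theta\,\Big(\tfrac18\operatorname{tr}W^\alpha W_\alpha+\mathcal W\Big)+\text{h.c.}\Big]. \tag{5}
$$

Its superpotential is

$$
\begin{aligned}
\mathcal W={}&\frac{\beta_0}2\,\epsilon_{ijk}\operatorname{tr}\Big(\mathcal A_i\partial_j\mathcal A_k+\tfrac23\mathcal A_i\mathcal A_j\mathcal A_k\Big)
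+\frac\beta2\operatorname{tr}\mathcal B_i\,(\mathcal C^{3z-4}\mathcal B)_i\\
&+\frac\gamma2\,\Phi^T(-\mathcal D_i\mathcal D_i)^{z/2}\Phi+W_0(\Phi).
\end{aligned}\tag{6}
$$

Here $\mathcal B_i=\frac12\epsilon_{ijk}[\mathcal D_j,\mathcal D_k]$, and $(\mathcal C\mathcal B)_i=\epsilon_{ijk}[\mathcal D_j,\mathcal B_k]$ is the covariant curl. The couplings $\beta_0,\beta,\gamma$ are real, with $\beta,\gamma\ne0$. The function $W_0=\frac12\Phi^Tm\Phi+\dots$ is any invariant polynomial without a linear term.

The Kähler potential is defined recursively:

$$
K=\lambda\,\rho_{z-1}^{\,4},\qquad \rho_0=r_0,\qquad \rho_n=r_n+\lambda_n\,\rho_{n-1}^{\,6},\qquad r_n=\sqrt{1+|Y_n|^2}. \tag{7}
$$

The constant $\lambda>0$ is arbitrary, and the constants $\lambda_n\ge1$ are chosen in Section 3.

Supersymmetry is manifest, since $\mathcal W$ is chiral and $K$ is a real superfield. Every term is gauge invariant except the Chern-Simons term. That term changes by a total derivative and a winding number, which is independent of $\theta$ and is annihilated by $\int d^2\theta$. The action is therefore gauge invariant.

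Near the supersymmetric vacuum $V=\mathcal A_i=\Phi=0$,

$$
K=\text{const}+2\sum_{n=0}^{z-1}\kappa_n|Y_n|^2+O(Y^4),\qquad \kappa_n>0. \tag{8}
$$

## 3. Positive Energy

Spatial derivatives in a Kähler potential also multiply the time derivatives in the component action. They could therefore turn a kinetic term negative at large fields. Equation (7) is designed to prevent this.

Set $V=0$ and vary $\mathcal A_i\to\mathcal A_i+\zeta\xi_i$, with $\zeta\in\mathbb C$ and $\xi_i(\mathbf x)$ in the complexified Lie algebra. For a function $\rho$ of the fields and their derivatives at a point, write $\mathsf L(\rho)=\partial_\zeta\partial_{\bar\zeta}\rho|_{\zeta=0}$. The Kähler metric is $\mathsf g(\xi,\xi)=\mathsf L(K)$. I claim that the $\lambda_n$ can be chosen so that, for all fields,

$$
\mathsf g(\xi,\xi)\ge\frac\lambda2\,N_{z-1},\qquad N_n\equiv\sum_{l=0}^{n}|\nabla^l\xi|^2. \tag{9}
$$

The proof uses the familiar device of composing with a convex function. Related invariant plurisubharmonic functions were studied in Ref. [19].

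The variation shifts $X$ by $\frac12(\zeta\xi+\bar\zeta\xi^\dagger)$ and $\nabla$ by $\frac12(\zeta\xi-\bar\zeta\xi^\dagger)$. Apply the Leibniz rule, which preserves the order of the derivatives. Then $\partial_\zeta Y_n-\frac12\nabla^n\xi$ is a sum of commutators $[\nabla^l\xi,Y_{l'}]$. Similarly, $\partial_\zeta\partial_{\bar\zeta}Y_n$ is a sum of commutators containing one $\nabla^l\xi$, one $\nabla^{l'}\xi^\dagger$ and at most one $Y_{l''}$. In both cases all the orders $l,l',l''$ are less than $n$. With $\tau_n^2=1+\sum_{l\le n}|Y_l|^2$, it follows that

$$
\big|\partial_\zeta Y_n-\tfrac12\nabla^n\xi\big|\le C_n\tau_{n-1}N_{n-1}^{1/2},\qquad
|\partial_\zeta\partial_{\bar\zeta}Y_n|\le C_n\tau_{n-1}N_{n-1},
$$

where $C_n$ depends only on $G$ and $n$.

As a function of the real vector $Y_n$, the quantity $r_n$ has gradient of length less than one and Hessian at least $r_n^{-3}$. Using $|x+y|^2\ge\frac12|x|^2-|y|^2$, one finds

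$$
\mathsf L(r_n)\ge r_n^{-3}|\partial_\zeta Y_n|^2-|\partial_\zeta\partial_{\bar\zeta}Y_n|
\ge\tfrac18r_n^{-3}|\nabla^n\xi|^2-(C_n^2+C_n)\,\tau_{n-1}^2N_{n-1}. \tag{10}
$$

Now choose $\frac34\lambda_n\ge C_n^2+C_n+1$. Then

$$
\rho_n\ge\tau_n,\qquad \mathsf L(\rho_n)\ge\tfrac18\rho_n^{-3}N_n \tag{11}
$$

holds by induction. For $n=0$ it follows from $\partial_\zeta Y_0=\frac12\xi$. Suppose it holds for $n-1$. Then $\rho_n\ge r_n+\tau_{n-1}\ge\tau_n$, and

$$
\mathsf L(\lambda_n\rho_{n-1}^6)\ge6\lambda_n\rho_{n-1}^5\,\mathsf L(\rho_{n-1})\ge\tfrac34\lambda_n\tau_{n-1}^2N_{n-1}.
$$

Adding Eq. (10) gives $\mathsf L(\rho_n)\ge\frac18r_n^{-3}|\nabla^n\xi|^2+N_{n-1}$. This implies Eq. (11), since $\rho_n\ge r_n\ge1$. Finally, $\mathsf L(\rho^4)\ge4\rho^3\mathsf L(\rho)$ gives Eq. (9).

The component action has a standard form. The spatial derivatives of $\mathcal A_i$ up to order $z-1$ are chiral superfields, and they are coordinates on a finite-dimensional complex space. The derivatives of a gauge transformation up to order $z$ form a Lie group acting holomorphically on that space. The derivatives of $V$ form its vector superfield. Equation (4) is then the usual gauging of an invariant Kähler potential, and the formulas for gauged sigma models apply [18,20].

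In the Wess-Zumino gauge, take $V=-2\theta\sigma^m\bar\theta A_m+\theta^2\bar\theta^2\mathsf D+\dots$. Let $\phi$ be the lowest component of $\Phi$, and set $\mathcal F_{mi}=[\partial_m+iA_m,\mathcal D_i]$. The bosonic Lagrangian is

$$
\begin{aligned}
g^2\mathcal L={}&-\tfrac12\operatorname{tr}F_{mn}F^{mn}-\eta^{mn}\mathsf g(\mathcal F_m,\mathcal F_n)-\big[(\partial^m+iA^m)\phi\big]^\dagger(\partial_m+iA_m)\phi\\
&+\operatorname{tr}\mathsf D^2+\mathsf g(\mathsf F_{\mathcal A},\mathsf F_{\mathcal A})+|\mathsf F_\Phi|^2+\dots
\end{aligned}
$$

The omitted terms are linear in the auxiliary fields $\mathsf D,\mathsf F_{\mathcal A},\mathsf F_\Phi$ and contain no time derivatives. The fermions have first-order kinetic terms with the same positive metric.

By Eq. (9), the equation for $\mathsf F_{\mathcal A}$ is a coercive elliptic equation on each time slice. Eliminating the auxiliary fields reverses the sign of their quadratic terms. When Gauss's law holds, the energy is therefore

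$$
\begin{aligned}
g^2H=\int d^3x\Big\{&\operatorname{tr}\big(F_{0i}^2+\tfrac12F_{ij}^2+\mathsf D^2\big)+\mathsf g(\mathsf F_{\mathcal A},\mathsf F_{\mathcal A})+|\mathsf F_\Phi|^2\\
&+\sum_{m=0}^3\big[\mathsf g(\mathcal F_m,\mathcal F_m)+|(\partial_m+iA_m)\phi|^2\big]\Big\}\ge0 .
\end{aligned}\tag{12}
$$

## 4. Propagators

Define

$$
\kappa=\sum_{n=0}^{z-1}\kappa_np^{2n},\qquad w(x)=\beta_0x+\beta x^{3z-2},\qquad \mathcal M=m+\gamma p^z,\qquad Z=\kappa\,\partial_i\mathcal A_i .
$$

The quadratic parts of the full and chiral superspace Lagrangians are

$$
\begin{aligned}
&\operatorname{tr}\Big[\tfrac12V(-\Box\Pi_T+\kappa p^2)V+\bar{\mathcal A}_i\kappa\mathcal A_i+V(Z+\bar Z)\Big]+\Phi^\dagger\Phi,\\
&\tfrac12\operatorname{tr}\mathcal A_i\big(w(\operatorname{curl})\mathcal A\big)_i+\tfrac12\Phi^T\mathcal M\Phi ,
\end{aligned}\tag{13}
$$

where $\Pi_T=-D^\alpha\bar D^2D_\alpha/8\Box$.

For $p\ne0$ one may use the gauge $\partial_i\mathcal A_i=0$. The curl has eigenvalues $\pm p$ on the two remaining components. At each momentum, Eq. (13) then describes an ordinary massive vector multiplet and ordinary chiral multiplets, with masses that depend on $p$. Since $\kappa>0$, all states have positive norm. Their energies are given by

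$$
E_0^2=p^2+\kappa p^2,\qquad E_\pm^2=p^2+\frac{w(\pm p)^2}{\kappa^2},\qquad E_\Phi^2=p^2+\mathcal M^\dagger\mathcal M. \tag{14}
$$

Each energy grows as $p^z$, which establishes Eq. (2). A linear change of coordinates or a shift of momenta takes a quadric to a quadric, so neither can bring these mass shells to relativistic form. The Lorentz violation cannot be removed in the way it could for the models of Refs. [1,2].

The low-energy limit can nevertheless be relativistic. Without matter, and for $\beta_0^2=\kappa_0^3$, the terms of dimension four are those of seven-dimensional super Yang-Mills theory [15,17], with the three extra derivatives replaced by $\sqrt{\kappa_0}\,\partial_i$. This is a reduction along three spacelike directions. Classically it gives N=4 super Yang-Mills theory with speed of light $\sqrt{1+\kappa_0}$.

For loop calculations I adapt the supersymmetric $R_\xi$ gauge [21]. Introduce the chiral superfield $f=\frac1{16}\bar D^2D^2V+Z$, and add to $g^2\mathcal L$ the terms

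$$
-\int d^4\theta\,\operatorname{tr}\bar f\,\Box^{-1}f+\Big[\int d^2\theta\,\operatorname{tr}b\,sf+\text{h.c.}\Big]. \tag{15}
$$

Here $b$ and $c$ are chiral ghosts, and $s$ is the BRST variation. Thus $sV=-c-\bar c+\dots$ and $s\mathcal A_i=-\partial_ic+[c,\mathcal A_i]$. The first term results from eliminating a chiral field $B$ from the local expression $\int d^4\theta\,\bar BB+[\int d^2\theta\,Bf+\text{h.c.}]$.

Expanded, the first term of Eq. (15) is

$$
-\operatorname{tr}\Big[\tfrac12V\Box(1-\Pi_T)V+V(Z+\bar Z)+\bar Z\Box^{-1}Z\Big].
$$

It cancels the mixing in Eq. (13). The kernel of $V$ becomes $-\Box+\kappa p^2$, which is also the ghost kernel. The kernel of the longitudinal $\mathcal A$ becomes $\kappa(1-\kappa p^2/\Box)$.

Let $\Pi_h$, with $h=0,\pm$, be the helicity projectors on vectors, and let $\delta=\delta^4(\theta-\theta')$. At Euclidean momentum $P=(\omega,\mathbf p)$ the propagators are, up to constant factors,

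$$
\begin{aligned}
\langle VV\rangle&=\frac{\delta}{\omega^2+E_0^2}, &
\langle cb\rangle&=\frac{\bar D^2\delta}{\omega^2+E_0^2},\\
\langle\mathcal A\bar{\mathcal A}\rangle&=\sum_{h=0,\pm}\frac{\Pi_h\,\bar D^2D^2\delta}{\kappa\,(\omega^2+E_h^2)}, &
\langle\mathcal A\mathcal A\rangle&=\sum_{\pm}\frac{w(\pm p)\,\Pi_\pm\,\bar D^2\delta}{\kappa^2(\omega^2+E_\pm^2)},\\
\langle\Phi\Phi^\dagger\rangle&=(\omega^2+E_\Phi^2)^{-1}\bar D^2D^2\delta, &
\langle\Phi\Phi^T\rangle&=(\omega^2+E_\Phi^2)^{-1}\mathcal M^\dagger\bar D^2\delta,
\end{aligned}\tag{16}
$$

together with their conjugates.

## 5. Ultraviolet Finiteness

Scalar Lifshitz theories with $z>3$ are finite by power counting [7]. That argument is not enough here. The factor $1/\kappa$ in Eq. (16) does not decrease with $\omega$, and such factors can cause subdivergences that power counting misses [6]. I therefore bound the integrands directly, ordering the lines by scale in the spirit of Hepp's sectors [22].

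To separate off the infrared, multiply all propagators by a common bounded function that vanishes near $P=0$. Keep the external momenta bounded. For each line define

$$
k=\sqrt{1+p^2},\qquad \Omega=|\omega|+k^z .
$$

The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of the loop momenta. Then $|P|\lesssim\Omega$, $\ \Omega^2\lesssim\omega^2+E^2$ for every branch in Eq. (14), and $k^{2z-2}\lesssim\kappa$.

The result is that the integrand $I$ of any one-particle irreducible supergraph, after the $\theta$ integrations, obeys

$$
|I|\lesssim\sum_T\ \prod_{e\notin T}\Omega_e^{-2}. \tag{17}
$$

The sum runs over the spanning trees $T$ of the graph. The bound applies to the coefficient of each product of external component fields.

### The size of a line

Let a line carry momentum $P$ between vertices $v$ and $v'$. Set $\vartheta=\theta_v-\theta_{v'}$ and

$$
\mathcal E=\exp\big(\theta_vP\bar\theta_{v'}-\theta_{v'}P\bar\theta_v\big),
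$$

where $P$ stands for $\sigma^mP_m$. The exponent vanishes at $\vartheta=\bar\vartheta=0$, so $\delta=\mathcal E\delta$. A spinor derivative at either end, when moved through $\mathcal E$, becomes $\pm\partial_\vartheta\pm P\bar\vartheta$ or $\pm\partial_{\bar\vartheta}\pm\vartheta P$.

Say that a kernel has *size* $S$ if it can be written as

$$
S\,\Omega^{-2}\,\mathcal E\;q(\Omega^{1/2}\vartheta,\Omega^{1/2}\bar\vartheta), \tag{18}
$$

with $q$ a polynomial whose coefficients are bounded. Then $\delta$ has size one. A spinor derivative multiplies the size by $\Omega^{1/2}$, and a spatial derivative multiplies it by $k$. A factor $\delta^2(\vartheta)$ or $\delta^2(\bar\vartheta)$ multiplies it by $\Omega^{-1}$.

Each propagator in Eq. (16) has a size equal to the product of two end factors,

$$
\varepsilon_V=\varepsilon_c=\Omega^{-1},\qquad \varepsilon_{\mathcal A}=k^{1-z},\qquad \varepsilon_\Phi=\varepsilon_b=1, \tag{19}
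$$

and the same factors apply to conjugate fields. For example, $\langle\mathcal A\mathcal A\rangle$ gives $k^{3z-2}k^{4-4z}\Omega^{-1}\le k^{2-2z}$.

### The vertices

Assign to each vertex the end factors of its internal legs and the factors from its derivatives. Derivatives acting on external legs are bounded.

Let $k_*$ and $\Omega_*$ be the largest values among the internal ends at the vertex. There are at least two such ends. By momentum conservation, at least two of them have $k\gtrsim k_*$, and at least two have $\Omega\gtrsim\Omega_*$. There are four kinds of vertex.

1. In $K+\Phi^\dagger e^V\Phi$, each $\mathcal A$ carries at most $z-1$ spatial derivatives, each $V$ at most $z$, and $\Phi$ none. Every end contributes at most one.

2. The Yang-Mills term, written as an integral over $d^4\theta$, has only $V$ legs and four spinor derivatives. These give at most $\Omega_*^2$, and two of the ends give $\Omega_*^{-2}$.

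3. The ghost term $-\frac14\int d^4\theta\operatorname{tr}b\,D^2sV$ has two spinor derivatives, giving at most $\Omega_*$. It has only one $b$ leg, so some other end gives $\Omega_*^{-1}$.

4. The remaining vertices are chiral or antichiral.
   * Those made only of $\mathcal A$ have at most $3z-3$ derivatives, and two ends give $k_*^{2-2z}$.
   * Those with matter have at most $z$ derivatives.
   * The ghost vertex $\operatorname{tr}b\,\kappa\,\partial_i[c,\mathcal A_i]$ has at most $2z-1$ derivatives, and some end gives at most $k_*^{1-z}$.

The first three kinds are bounded. The fourth kind is $\lesssim k_*^z\le\Omega_*$, and this factor is cancelled by the chiral measure as follows.

A line joining two chiral vertices is proportional to $\bar D^2\delta$, and hence to $\delta^2(\vartheta)$. A closed cycle of such lines makes the graph vanish, because the differences $\vartheta$ around it sum to zero. Assume there is no such cycle.

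At each chiral vertex mark two ends with $\Omega\gtrsim\Omega_*$. Any $n$ of these vertices have $2n$ marked ends, which belong to at least $n$ lines. By Hall's marriage theorem, one can choose a marked line for each chiral vertex $v$ so that no line is chosen twice. Let $\pi(v)$ be the vertex at its other end. The map $\pi$ has no cycles, since a cycle would consist of distinct lines joining chiral vertices.

At a chiral vertex the integrand is a product of chiral functions with total momentum zero, so it is independent of $\bar\theta_v$. Since $\pi$ has no cycles, one may make the replacement

$$
\int d^2\theta_v\ \longrightarrow\ \int d^4\theta_v\;\delta^2\big(\bar\theta_v-\bar\theta_{\pi(v)}\big)
$$

at all chiral vertices at once. Each inserted factor multiplies the size of the chosen line by $\Omega^{-1}\lesssim\Omega_*^{-1}$. Antichiral vertices are treated in the same way.

All vertices are now integrated over $d^4\theta$, and the product of the sizes of all lines is bounded.

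### The Grassmann integral

For given loop momenta, choose a spanning tree $T$ that maximizes $\sum_{\ell\in T}\Omega_\ell$. Each line $e\notin T$ closes a cycle in $T$. Every tree line $\ell$ on that cycle has $\Omega_\ell\ge\Omega_e$, since otherwise exchanging the two lines would increase the sum.

As Grassmann variables, use the coordinates of one vertex and $\eta_\ell=\Omega_\ell^{1/2}\vartheta_\ell$ for $\ell\in T$, with their conjugates. The Berezin measure supplies a factor $\prod_{\ell\in T}\Omega_\ell^2$. Apart from the prefactors $S\,\Omega^{-2}$ in Eq. (18), the integrand has bounded coefficients in these variables, for three reasons.

* For $e\notin T$, one has $\Omega_e^{1/2}\vartheta_e=\sum_\ell\pm(\Omega_e/\Omega_\ell)^{1/2}\eta_\ell$, summed over its cycle. Hence every polynomial $q$ is bounded.

* Take the momenta $P_e$ with $e\notin T$ as loop momenta. In the product of the factors $\mathcal E$, each $P_e$ enters the exponent through $\sum(\theta_vP_e\bar\theta_{v'}-\theta_{v'}P_e\bar\theta_v)$, summed around its cycle. This sum is unchanged by a common shift of the $\theta$'s or of the $\bar\theta$'s. It is therefore bilinear in the differences along the cycle, with coefficients of order $|P_e|(\Omega_\ell\Omega_{\ell'})^{-1/2}\lesssim1$.

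* The external momenta and external superfields give bounded coefficients, because every $\Omega\ge1$.

Consequently

$$
|I|\lesssim\prod_{\text{all }\ell}\Omega_\ell^{-2}\prod_{\ell\in T}\Omega_\ell^2=\prod_{e\notin T}\Omega_e^{-2},
$$

which proves Eq. (17).

In each term of Eq. (17), the momenta of the lines outside $T$ are independent integration variables. The integral factorizes into copies of

$$
\int\frac{d\omega\,d^3p}{\Omega^2}=2\int\frac{d^3p}{(1+p^2)^{z/2}}, \tag{20}
$$

which converges for $z>3$. Only finitely many graphs have a given number of loops and external legs. For $z\ge4$ the theory is therefore ultraviolet finite to all orders, with no subtractions.

### Ward identities

The same estimate shows that an ultraviolet cutoff leaves no violation of gauge invariance behind. Multiply all propagators by a common cutoff function $\chi(P)$. The quadratic action remains invariant under the linear part of $s$.

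Gaussian integration by parts then shows that the BRST identities fail only through graphs with one extra vertex, the nonlinear part of $s\varphi$ for some field $\varphi$. This vertex is joined to a leg $\varphi$ by a line $(1-\chi)\delta$ if $\varphi=V$, or $(1-\chi)\bar D^2\delta$ if $\varphi$ is chiral. Such a line vanishes if it closes on its own vertex.

Give the far end of the line its usual factor from Eq. (19). For $\varphi=V,\mathcal A,\Phi,c$, the factors left at the new vertex are $\Omega,\ \Omega k^{z-1},\ \Omega,\ \Omega^2$ respectively. The new vertex has no derivatives. In the last three cases it is chiral, which supplies $\Omega_*^{-1}$. The remainders $\Omega,\ k^{z-1},\ 1,\ \Omega$ are cancelled by another internal end, which momentum conservation forces to have at least a comparable scale.

Equation (17) thus holds for these graphs too. By dominated convergence, the ultraviolet part of $1-\chi$ contributes nothing when the cutoff is removed. Only the breaking due to the infrared cutoff remains.

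## 6. Restrictions on the Field Content

The model has non-chiral matter and extra massless adjoint fields. Both features are forced by the algebra.

Consider the free spectrum of any theory invariant under Eq. (1), rotations and an unbroken compact gauge group. Assume the following.

* The states have positive norm, and there are finitely many species.
* The massless states belong to gauge multiplets and to chiral superfields of integer spin.
* At momentum $p$ along a fixed axis, the one-particle Hamiltonian $H(p)$ is a matrix analytic in $p>0$, whose eigenvalues have limits as $p\to0$.

At this momentum Eq. (1) reduces to two independent fermionic oscillators,

$$
\{Q_\pm,Q_\pm^\dagger\}=2(E\pm p),
$$

each of which changes the helicity by $\frac12$. As in the standard shortening argument, $E\ge p$. States with $E=p$ form doublets, and states with $E>p$ form quartets with helicities

$$
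h,\quad h-\tfrac12,\quad h-\tfrac12,\quad h-1. \tag{21}
$$

Suppose that every mode obeys Eq. (2). Then the analytic function $\det(H(p)-p)$ is nonzero at large $p$, so it is nonzero at some arbitrarily small $p$. There the massless modes are separated in energy from the massive ones. They must form quartets among themselves, in each representation of the gauge group. This has two consequences.

First, the sum $\sum(-1)^{2h}h$ vanishes on a quartet and on a gauge multiplet. Each chiral superfield in an irreducible representation $r$ contributes $-\frac12$ to the sum for $r$ and $+\frac12$ to the sum for $\bar r$. Thus $r$ and $\bar r$ must occur equally often, and chiral matter is excluded.

Second, a quartet contains three consecutive helicities, whereas a gauge multiplet contains only $\pm1$ and $\pm\frac12$. There must be further massless states in the adjoint representation.

In particular, the minimal supersymmetric Standard Model has no completion of this kind. This accounts for the negative results of Refs. [3,9] without any assumption about the form of the interactions.

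## 7. Conclusions

Gauge invariance, the standard supersymmetry algebra and Lifshitz scaling are compatible in four dimensions. Chiral connections allow spatial derivatives of charged fields to appear in the superpotential, and the Kähler potential (7) gives the gauge multiplet the same scaling while keeping the energy positive. For $z\ge4$ the resulting theories are ultraviolet finite to all orders. They include completions of supersymmetric QED and QCD, each enlarged by three adjoint chiral multiplets.

The finiteness result is perturbative and uses an infrared cutoff. No finiteness is claimed for $z=2$ or $z=3$. Section 6 requires at least one extra adjoint multiplet while the construction uses three, and I have not determined whether one suffices. The models also do not explain the observed accuracy of Lorentz invariance, since gauge bosons and matter generally have different speeds at low energy. Whether a chiral connection for spatial translations could do the same for Hořava gravity remains open.
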